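\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Rcal}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\LARGE Harmonic diffeomorphisms from prescribed Riemann surfaces onto punctured surfaces}

\vspace*{0.8cm}

{\small
\noindent{\bf Abstract}\hspace*{0.1cm} We prove that every circular domain with $m\geq2$ boundary circles admits a harmonic diffeomorphism onto a sphere with $m$ punctures, for any Riemannian metric on the sphere. In positive curvature, the punctures can also be chosen arbitrarily if and only if $m=2$. More generally, let $\M$ be a compact oriented Riemannian surface of genus $g$. A Riemann surface of finite topology, with genus $g$ and $k$ hyperbolic ends, admits a harmonic diffeomorphism onto the complement of a finite subset of $\M$ if and only if $(g,k)\neq(0,1)$. For $g\geq1$ we also treat infinite topology.

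\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Harmonic diffeomorphisms $\cdot$ Harmonic replacement $\cdot$ Min-max methods

\vspace*{0.1cm}
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53C43 $\cdot$ 58E20 $\cdot$ 30F20
}

\section{Introduction}

Heinz \cite{He} showed that the unit disc $\D$ cannot be mapped onto the Euclidean plane by a harmonic diffeomorphism. In general, however, such maps do not preserve the conformal type. Collin and Rosenberg \cite{CR} found one from $\C$ onto the hyperbolic plane, against a conjecture of Schoen and Yau \cite{SY}; see also \cite{MRR}.

By a \emph{circular domain} we mean the complement in the Riemann sphere $\Cb$ of finitely many pairwise disjoint closed round discs of positive radius. Alarc\'on and Souam \cite{AS1} proved that the Euclidean sphere $\Sp^2$ with any $m\geq 2$ points removed is the image of \emph{some} circular domain under a harmonic diffeomorphism, and that this fails for $m=1$. They gave a second construction in \cite{AS2}. In both papers the domain is obtained by uniformizing an auxiliary surface, and its moduli ($3m-6$ of them if $m\geq3$) are not controlled.

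We show that \emph{all} circular domains with $m\geq2$ occur, and that the metric of the sphere is irrelevant.

\begin{quote}
{\bf Theorem I.} {\em Let $\M$ be the $2$-sphere with any smooth Riemannian metric, and let $U$ be a circular domain with $m$ boundary circles.
\begin{enumerate}[\rm(i)]
\item If $m\geq2$, there exist points $p_1,\ldots,p_m\in\M$ and a harmonic diffeomorphism $U\to\M-\{p_1,\ldots,p_m\}$.
\item If $m=1$, there is no such diffeomorphism.
\item If $m=2$, the two points can be chosen arbitrarily. If $m\geq3$ and $\M$ has positive curvature, there is a non-empty open set of configurations $\{p_1,\ldots,p_m\}$ for which no harmonic diffeomorphism $U\to\M-\{p_1,\ldots,p_m\}$ exists.
\end{enumerate}}
\end{quote}

Thus, for $\Sp^2$ and $m\geq3$, one may prescribe the punctures, by \cite{AS1}, or the domain, by Item (i), but not both. Items (i) and (ii) are instances of the following classification. Recall that a Riemann surface of finite topology is a compact one with finitely many points and $k\geq 0$ disjoint smooth closed discs removed; $k$ is its number of \emph{hyperbolic ends}.

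\begin{quote}
{\bf Theorem II.} {\em Let $\M$ be a compact oriented Riemannian surface of genus $g$ without boundary, and let $\Rcal$ be a Riemann surface of genus $g$.
\begin{enumerate}[\rm(a)]
\item Suppose that $\Rcal$ has finite topology and $k$ hyperbolic ends. There is a harmonic diffeomorphism from $\Rcal$ onto the complement of a finite subset of $\M$ if and only if $(g,k)\neq(0,1)$.
\item If $g\geq1$ then, with no assumption on the ends of $\Rcal$, there is a harmonic diffeomorphism $\Rcal\to\M-P$, where $P$ is compact, totally disconnected and of zero area.
\end{enumerate}}
\end{quote}

If $\Rcal$ is open and has countably many ends, then $P$ is countable and the target $\M-P$ is parabolic. We do not settle the case of planar domains of infinite connectivity.

Let us compare these results with earlier work. For compact $\Rcal$, Theorem II is the theorem of Jost and Schoen \cite{JS}. For the Euclidean plane as target, where the problem is linear, Duren and Hengartner \cite{DH} mapped every finitely connected domain onto a punctured plane. Doubly connected domains with curved targets were treated by Kalaj \cite{Ka}, following Iwaniec, Koh, Kovalev and Onninen \cite{IKKO}. We therefore claim no novelty for $m=2$, although we include a short proof. Item (ii) is a simple consequence of Lemaire's argument \cite{Le}, once the energy is seen to be finite.

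Our approach is variational. We work with maps that collapse each boundary curve to a point and are otherwise homeomorphisms, and we leave the image points free. As in \cite{JS}, we lower the energy by harmonic replacement on preimages of small discs of $\M$. This operation preserves our class, by a version of the Rad\'o--Kneser--Choquet theorem that combines the curved setting of \cite{Jo} with the multiply connected one of \cite{DH}. In positive genus one can then minimize. In genus zero minimizing sequences concentrate at a point, and we use a min-max over discs of maps whose boundary concentrates along an essential loop of $U$. The use of harmonic replacement to tighten such families is borrowed from Colding and Minicozzi \cite{CM}. The idea of exploiting a hole of the domain in this way goes back to Coron \cite{Co}.

Section \ref{sec:pre} contains preliminaries and Section \ref{sec:rep} develops the replacement. Theorems II and I are proved in Sections \ref{sec:II} and \ref{sec:I}. Section \ref{sec:K} gives an application to surfaces of constant Gauss curvature.

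\section{Preliminaries}\label{sec:pre}

All surfaces are connected. Throughout, $\M$ is as in Theorem II, $|\M|$ is its area, and $\Sigma$ is a compact Riemann surface of the same genus $g$, with a conformal metric. We embed $\M$ isometrically in $\R^N$. We denote by $\Pi$ the nearest point projection onto $\M$, and by $A$ the second fundamental form. Since the normal part of $q-p$ at $p$ is $O(|q-p|^2)$, there is $c_\M>0$ with
\begin{equation}\label{eq:A}
|A_p(v,v)\cdot(q-p)|\leq c_\M|v|^2|q-p|^2\qquad (p,q\in\M,\ v\in T_p\M).
\end{equation}
The energy of a map into $\M$ is $E_\Omega(f)=\frac12\int_\Omega|\nabla f|^2$, and $E=E_\Sigma$. Harmonic maps solve $\Delta f=A(\nabla f,\nabla f)$. Their Hopf differential $(f_z\cdot f_z)\,dz^2$ is holomorphic, and it vanishes identically only if $f$ is holomorphic or antiholomorphic. The Jacobian satisfies $2J_f\leq|\nabla f|^2$. We use the following classical facts.

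\begin{enumerate}[(F1)]
\item A weakly harmonic $W^{1,2}$ map from a surface is smooth \cite{Hl}, also up to any smooth boundary curve on which it is constant \cite{Qi}. In particular, isolated singularities of finite energy are removable.
\item If a smooth function $u$ on a connected surface satisfies $|\Delta u|\leq C|\nabla u|$ locally and $u\not\equiv0$, then near each zero $u=\Re(az^n)+o(|z|^n)$, with $a\neq0$ and $n\geq1$ \cite{HW}.
\item (Courant--Lebesgue) Given $C$ and a small $\epsilon>0$, there is $\delta>0$ with this property. If $f:\Sigma\to\M$ is continuous and $E(f)\leq C$, each point of $\Sigma$ is the centre of a disc $Q$ with radius in $(\delta,\epsilon)$ and $\diam f(\partial Q)<\epsilon$.
\item If $f\in C^0\cap W^{1,2}(\Sigma,\M)$ has degree one, then $\int_\Sigma(\eta\circ f)J_f=\int_\M\eta$ for all $\eta\in C^0(\M)$.
\end{enumerate}

\subsection{Small discs}
Put $\varrho_o=\dist(o,\cdot)^2$. Fix $r_0>0$ such that the injectivity radius of $\M$ exceeds $10r_0$, and $\Hess\varrho_o(v,v)\geq|v|^2$ on the geodesic disc $B(o,10r_0)$ for every $o$. A \emph{small disc} is an open geodesic disc of radius at most $r_0$.

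Let $b$ be a small disc and $\sigma$ a geodesic through a point $q\in b$. Take the point $o'$ at distance $3r_0$ from $q$ along $\sigma$, and let $\theta$ be the polar angle at $o'$, measured from the ray through $q$. The set $\overline b$ lies in $B(o',6r_0)$ and misses the opposite radius, so $\theta$ is smooth on $\overline b$ and $d\theta\ne0$. We call $b\cap\{\theta=0\}$ a \emph{chord} through $q$, and $b^\pm=b\cap\{\pm\theta>0\}$ its \emph{sides}. The squared distance to the centre of $b$ is strictly convex along the ray. Hence the chord is a single arc and $b^\pm$ are connected. For the same reason, $b^\pm-B$ are connected if $B$ is a smaller concentric disc containing $q$.

The level curves of $\theta$ are geodesics, so $\Hess\theta(v,v)=0$ whenever $d\theta(v)=0$. Thus $|\Hess\theta(v,v)|\leq C|v||d\theta(v)|$. A harmonic map $h$ with values in $\overline b$ therefore satisfies
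\begin{equation}\label{eq:sub}
|\Delta(\theta\circ h)|\leq C|\nabla h|\,|\nabla(\theta\circ h)|,\qquad \Delta(\varrho_p\circ h)\geq|\nabla h|^2\quad(p\in\overline b).
\end{equation}

\begin{claim}\label{cl:end}
{\rm(a)} Let $0<\ell\leq\infty$ and let $f:(0,\ell)\times\Sp^1\to\M$ be harmonic, with $f(x,\cdot)\to p$ uniformly as $x\to\ell$. Then $f$ has finite energy near $x=\ell$.

{\rm(b)} A continuous map $f:\overline\D\to\M$ which is constant on $\partial\D$ and harmonic on $\D$ minus a finite set is constant.
\end{claim}
\begin{proof}
(a) Set $\mu(x)=\int\varrho_p(f(x,y))\,dy$. By \eqref{eq:sub}, $\mu''\geq\int|\nabla f|^2dy$ on some interval $[x_0,\ell)$. Being convex, non-negative and with limit $0$, the function $\mu$ has $\mu'\leq0$ there. Hence $\int_{\{x>x_0\}}|\nabla f|^2\leq-\mu'(x_0)$.

(b) By (a) and (F1), $f$ is smooth and harmonic on $\overline\D$. We now argue as in \cite{Le}. The holomorphic function $z^2f_z\cdot f_z$ is real on $\partial\D$ and zero at the origin, so it vanishes. Thus $f$ is holomorphic or antiholomorphic. As it is constant on $\partial\D$, it is constant.
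\end{proof}

\subsection{Admissible maps}
A \emph{disc system} is a union $K=D_1\cup\dots\cup D_k\subset\Sigma$ of $k\geq0$ disjoint smooth closed discs. Collapsing each $D_i$ to a point $x_i$ gives a topological surface $\widehat\Sigma$. A map $f\in C^0\cap W^{1,2}(\Sigma,\M)$ is \emph{admissible} if it has degree one, is constant on each $D_i$, and induces a homeomorphism $\widehat f:\widehat\Sigma\to\M$. We write $\Acal(K)$ for the space of admissible maps, with the topology of uniform convergence.

Shrinking the discs radially in charts gives a Lipschitz \emph{collapsing map} $\Sigma\to\Sigma$. It induces a homeomorphism $\widehat\Sigma\to\Sigma$ and is the identity off a prescribed neighbourhood of $K$. In particular $\Acal(K)\neq\emptyset$.

A continuous surjection $\Sigma\to\M$ is \emph{monotone} if its fibres are connected. Preimages of connected sets are then connected. Admissible maps are monotone homotopy equivalences.

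\begin{claim}\label{cl:compact}
Let $K_n$ be disc systems and let $f_n\in\Acal(K_n)$ have bounded energy. If $g=0$, assume that $f_n(z_1),f_n(z_2),f_n(z_3)$ have three distinct limits for some $z_1,z_2,z_3\in\Sigma$. Then a subsequence converges, uniformly and weakly in $W^{1,2}$, to a monotone homotopy equivalence $f$ of degree one.
\end{claim}
\begin{proof}
Let $Q$ be as in (F3), so that $f_n(\partial Q)$ lies in a disc $b$ of radius $\epsilon$. The connected set $f_n^{-1}(\M-b)$ misses $\partial Q$. Hence $f_n(Q)\subset b$ or $f_n(\Sigma-Q)\subset b$. If $g\geq1$, the second option would make $f_n$ trivial on $\pi_1$. If $g=0$, it is impossible for small $\epsilon$ and large $n$, because two of the $z_j$ lie outside $Q$. So the sequence is equicontinuous, and a subsequence converges to a map $f$, homotopic to $f_n$ for large $n$.

For $y\in\M$, $\epsilon>0$ and $n$ large,
\[
f^{-1}(y)\subset f_n^{-1}(B(y,\epsilon))\subset f^{-1}(B(y,2\epsilon)).
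\]
The middle set is connected and the last one shrinks to $f^{-1}(y)$ as $\epsilon\to0$. Hence $f^{-1}(y)$ is connected.
\end{proof}

The next claim adapts Kneser's nodal argument.

\begin{claim}\label{cl:kneser}
Let $h:\Sigma\to\M$ be a homotopy equivalence which is harmonic on a connected open set $W$, with $J_h\not\equiv0$ on $W$. Let $z_0\in W$ and let $b$ be a small disc containing $h(z_0)$. If $h^{-1}(b^+)$ and $h^{-1}(b^-)$ are connected for every chord through $h(z_0)$, then $J_h(z_0)\neq0$.
\end{claim}
\begin{proof}
Let $Z\subset W$ be the open set of points having a neighbourhood that is mapped into a geodesic arc. Given $z\in W\cap\overline Z$, take a connected neighbourhood $V\subset W$ of $z$ that is mapped into a small disc. For some chord of that disc, $\theta\circ h$ vanishes on an open subset of $V$. It then vanishes on $V$, by \eqref{eq:sub} and (F2). So $Z$ is closed in $W$, and $Z=\emptyset$ since $J_h\not\equiv0$.

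Suppose $J_h(z_0)=0$, and take a chord of $b$ through $h(z_0)$ whose tangent line contains the image of $dh_{z_0}$. Then $\theta\circ h=\Re(az^n)+o(|z|^n)$ near $z_0$, with $a\ne0$ and $n\geq2$. Thus four short segments issue from $z_0$ on which $\theta\circ h$ has signs $+,-,+,-$, in cyclic order. Join the ends of the positive ones within $h^{-1}(b^+)$, and the ends of the negative ones within $h^{-1}(b^-)$. We obtain two loops which meet only at $z_0$ and cross there, so their intersection number is odd. But $h$ maps both loops into $b$, so they are contractible in $\Sigma$. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:diffeo}
Let $K\subset\Sigma$ be any compact set with connected complement. Let $f\in W^{1,2}(\Sigma,\M)$ be a monotone homotopy equivalence of degree one. Assume that $f$ is harmonic on $\Sigma-K$, constant on each component of $K$, and that $\nabla f=0$ a.e.\ on $K$. Then $f:\Sigma-K\to\M-f(K)$ is a diffeomorphism, distinct components of $K$ have distinct images, and $f(K)$ is totally disconnected and of zero area.
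\end{claim}
\begin{proof}
By (F4), $\int_{\Sigma-K}J_f=|\M|$. So Claim \ref{cl:kneser} gives $J_f\neq0$ everywhere on $\Sigma-K$. Each point of $\Sigma-K$ is then isolated in its fibre, and hence is the whole fibre. This proves the first assertion, and shows that $\M-f(K)$ has full area. If $C\subset f(K)$ is connected, then $f^{-1}(C)$ is a connected subset of $K$, so it lies in one component. The remaining assertions follow.
\end{proof}

\section{Harmonic replacement of admissible maps}\label{sec:rep}

Fix a disc system $K$, and fix $r_1\in(0,r_0)$ with $64c_\M r_1^2\leq1$. An open set $\Omega\subset\Sigma$ is \emph{saturated} if it contains each $D_i$ that it meets. For such a set, let $H_0(\Omega)$ be the space of scalar or $\R^N$-valued functions in $W_0^{1,2}(\Omega)$ which are constant on each $D_i\subset\Omega$. We call $h\in W^{1,2}(\Omega,\M)$ \emph{balanced} if it is constant on each $D_i\subset\Omega$ and
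\begin{equation}\label{eq:weak}
\int_\Omega\nabla h\cdot\nabla\varphi+A(\nabla h,\nabla h)\cdot\varphi=0\qquad\text{for all bounded }\varphi\in H_0(\Omega).
\end{equation}
By approximation, it is enough to test with compactly supported $\varphi$. By (F1), a balanced map is continuous, harmonic on $\Omega-K$, and smooth up to each $\partial D_i\subset\Omega$. Given this, \eqref{eq:weak} amounts to
\begin{equation}\label{eq:flux}
\int_{\partial D_i}\partial_\nu h\,ds=0\qquad(D_i\subset\Omega),
\end{equation}
where the normal derivative is taken from outside $D_i$.

\begin{claim}\label{cl:strong}
If balanced maps $h_n$ on $\Omega$ have bounded energy and converge uniformly to $h$, then they converge in $W^{1,2}_{\rm loc}(\Omega)$, and $h$ is balanced.
\end{claim}
\begin{proof}
Let $\chi\in C_c^\infty(\Omega)$ be constant on each $D_i$. Testing the equation of $h_n$ with $\chi^2(h_n-h)$ gives $\int\chi^2\nabla h_n\cdot\nabla(h_n-h)\to0$. Weak convergence gives $\int\chi^2\nabla h\cdot\nabla(h_n-h)\to0$. Subtracting yields strong local convergence, so \eqref{eq:weak} passes to the limit.
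\end{proof}

\begin{claim}\label{cl:convex}
Let $h$ be balanced on $\Omega$ with values in $\overline{B(o,r_1)}$. If $v\in W^{1,2}(\Omega,\M)$ and $v-h\in H_0(\Omega)$, then
\[
E_\Omega(v)-E_\Omega(h)\geq\frac14\int_\Omega|\nabla(v-h)|^2.
\]
\end{claim}
\begin{proof}
Put $\varphi=v-h$, and test \eqref{eq:weak} with the tangent field $|\varphi|^2(\nabla\varrho_o)\circ h$. The Hessian bound and $|\nabla\varrho_o|\leq2r_1$ give
\[
\int|\nabla h|^2|\varphi|^2\leq-\int\nabla(\varrho_o\circ h)\cdot\nabla|\varphi|^2\leq4r_1\int|\nabla h||\varphi||\nabla\varphi|.
\]
Hence $\int|\nabla h|^2|\varphi|^2\leq16r_1^2\int|\nabla\varphi|^2$. By \eqref{eq:weak} and \eqref{eq:A},
\[
E_\Omega(v)-E_\Omega(h)=\frac12\int|\nabla\varphi|^2-\int A(\nabla h,\nabla h)\cdot\varphi\geq\Big(\frac12-16c_\M r_1^2\Big)\int|\nabla\varphi|^2.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:max}
Let $h$ be balanced on a connected saturated open set $G$, with values in $b=B(o,r_0)$. Let $\psi$ be $\varrho_o$, or $\pm\theta$ for a chord of $b$. If $\psi\circ h$ attains its supremum on $G$, then it is constant.
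\end{claim}
\begin{proof}
Suppose not. By \eqref{eq:sub} and the strong maximum principle on the connected set $G-K$, the supremum is attained only on $K$, say on $D_i$. By Hopf's lemma, $\partial_\nu(\psi\circ h)$ has a strict sign along $\partial D_i$. But $h$ is constant on $\partial D_i$, so this derivative has integral zero by \eqref{eq:flux}.
\end{proof}

\begin{proposition}\label{pr:rep}
Let $f\in\Acal(K)$, let $B=B(o,r)$ with $0<r\leq r_1$, and set $\Omega=f^{-1}(B)$.
\begin{enumerate}[\rm(a)]
\item There is a unique map $h=T_{o,r}f$ which equals $f$ off $\Omega$, is balanced on $\Omega$, and satisfies $h(\Omega)\subset\overline B$ and $h-f\in H_0(\Omega)$.
\item $h\in\Acal(K)$, and $E(f)-E(h)\geq\frac14\int|\nabla(f-h)|^2$.
\item Put $T_{o,0}f=f$. For every $C$, the map $(r,f)\mapsto T_{o,r}f$ is continuous on $[0,r_1]\times\{f\in\Acal(K):E(f)\leq C\}$.
\end{enumerate}
\end{proposition}
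\begin{proof}
(a) Minimize $E_\Omega$ in the weakly closed class of maps $v\in W^{1,2}(\Omega,\M)$ with $v-f\in H_0(\Omega)$. Consider the retraction $\M\to\overline B$ which changes the polar radius $\rho\in[r,2r]$ into $2r-\rho$ and sends $\M-B(o,2r)$ to $o$. It is $1$-Lipschitz, because the length element of the geodesic circles increases with $\rho$. Composing with it, we obtain a minimizer $h$ with values in $\overline B$. The variations $\Pi(h+t\varphi)$ show that $h$ is balanced. Uniqueness, and the inequality in (b), follow from Claim \ref{cl:convex}.

(b) Set $W=\Omega-K$. This set is connected, since $f$ maps it homeomorphically onto $B$ minus a finite set.

We first check that $h$ is continuous at each $\zeta\in\partial\Omega$. Let $q=f(\zeta)$. The function $w=\varrho_q\circ h$ is subharmonic on $W$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K\cap\Omega$, and put $w_0=\chi w+(1-\chi)\varrho_q\circ f$. Then $w_0\in C^0\cap W^{1,2}(\Sigma)$ and $w-w_0\in W_0^{1,2}(W)$. So $0\leq w\leq w_1$ on $W$, where $w_1$ is the harmonic function with $w_1-w_0\in W^{1,2}_0(W)$. The point $\zeta$ lies in the non-degenerate continuum $f^{-1}(\M-B)$, which misses $W$. Hence it is a regular boundary point, by Wiener's criterion \cite[Chapter 6]{HKM}. Thus $w_1(z)\to w_0(\zeta)=0$ as $z\to\zeta$, as required.

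Since $\overline B$ is a disc, $h$ is homotopic to $f$. In particular it is onto, so $h(\Omega)\supset B$, and $J_h\not\equiv0$ on $W$ by Sard's theorem. Claim \ref{cl:max} with $\psi=\varrho_o$ gives $h(\Omega)=B$.

Let $z_0\in W$, and take a chord of $b=B(o,r_0)$ through $h(z_0)$. The set $h^{-1}(b^+)-\Omega=f^{-1}(b^+-B)$ is connected. If $h^{-1}(b^+)$ were disconnected, it would therefore have a component $G\subset\Omega$. This set is open and saturated, with $\theta\circ h>0$ on $G$ and $\theta\circ h=0$ on $\partial G\neq\emptyset$. That contradicts Claim \ref{cl:max}. The same holds for $b^-$, so Claim \ref{cl:kneser} gives $J_h(z_0)\neq0$.

Hence $J_h$ has constant sign on $W$. As $h$ has degree one, each point of $B-h(K)$ has exactly one preimage. Since $h|_W$ is open, it is injective. It follows that $\widehat h$ is injective on $\widehat\Sigma-\{x_1,\ldots,x_k\}$.

We add the points $x_i$ one at a time. Suppose that $\widehat h$ is injective on the complement $O$ of a finite set containing $x_i$. Then it is open on $O$, by invariance of domain. If $\widehat h(x_i)=\widehat h(z)$ with $z\in O$, points of $O$ near $x_i$ would share their images with points near $z$. So $\widehat h$ is injective on $O\cup\{x_i\}$. We conclude that $\widehat h$ is a homeomorphism.

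(c) Let $(\rho_n,f_n)\to(r,f)$ and $h_n=T_{o,\rho_n}f_n$. If $r=0$, it suffices to note that $\dist(h_n,f_n)\leq2\rho_n$. Let $r>0$. At each point of $f^{-1}(\M-\overline B)$ we have $h_n=f_n$ for large $n$. So Claim \ref{cl:compact} applies to every subsequence of $h_n$. Let $h$ be a limit.

The maps $\widehat h$ and $\widehat f$ agree on $\widehat f^{-1}(\M-\overline B)$, hence on its closure $\widehat f^{-1}(\M-B)$. Thus $h-f$ is a continuous $W^{1,2}$ map vanishing off $\Omega$, and it belongs to $H_0(\Omega)$. For $r'<r$ and large $n$, the map $h_n$ is balanced on $f^{-1}(B(o,r'))$, with values in $B(o,\rho_n)$. By Claim \ref{cl:strong}, $h$ is balanced on $\Omega$, with values in $\overline B$. By uniqueness, $h=T_{o,r}f$.
\end{proof}

Cover $\M$ by discs $B_j=B(o_j,r_1)$, $j=1,\ldots,s$, and define
\[
T^\tau=T_{o_s,\tau r_1}\circ\dots\circ T_{o_1,\tau r_1}\quad(0\leq\tau\leq1),\qquad T=T^1.
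\]
On each energy sublevel of $\Acal(K)$, this is a homotopy from the identity to $T$, and $E(T^\tau f)\leq E(f)$. We write $f^0=f$ and $f^j=T_{o_j,r_1}f^{j-1}$. All these operations commute with conformal changes of the variable in $\Sigma$.

\begin{claim}\label{cl:almost}
Let $f_n\in\Acal(K_n)$ have bounded energy, converge uniformly to $f$, and satisfy
\begin{equation}\label{eq:PS}
E(f_n)-E(Tf_n)\to0.
\end{equation}
\begin{enumerate}[\rm(a)]
\item For each $j$, $\|\nabla(f_n^j-f_n)\|_{L^2}\to0$ and $f_n^j\to f$ uniformly.
\item Let $V$ be an open set each of whose compact subsets misses $K_n$ for large $n$. Then $f$ is harmonic on $V$, and $f_n\to f$ in $W^{1,2}_{\rm loc}(V)$.
\item If $K_n=K$ for all $n$, then $f$ is balanced on $\Sigma$.
\end{enumerate}
\end{claim}
\begin{proof}
The first limit follows from \eqref{eq:PS} and Proposition \ref{pr:rep}(b). Assume that $f_n^{j-1}\to f$ uniformly. As $f$ is onto, there are three points with distinct images under $f$ outside $\overline B_j$. At these points $f_n^j=f_n^{j-1}$ for large $n$, so Claim \ref{cl:compact} applies to $f_n^j$. Every limit has the same gradient as $f$ and agrees with $f$ at those points. This proves (a) by induction.

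If $B'$ is a disc with $\overline{B'}\subset B_j$, then $f^{-1}(B')$ lies in the set $(f_n^{j-1})^{-1}(B_j)$ for large $n$, and $f_n^j$ is balanced on the latter. The sets $f^{-1}(B')$ cover $\Sigma$. So (b) and (c) follow from (a) and Claim \ref{cl:strong}.
\end{proof}

\section{Critical points among admissible maps. Proof of Theorem II}\label{sec:II}

The core of the proof is the following statement.

\begin{theorem}\label{th:bal}
Let $K\subset\Sigma$ be a disc system. Assume that $g\geq1$, or that $\Sigma=\Cb$ and $K$ consists of $k\geq2$ round discs. Then $\Acal(K)$ contains a map $f$ which is balanced on $\Sigma$ and restricts to a harmonic diffeomorphism $\Sigma-K\to\M-f(K)$. If $g\geq1$, then $f$ can be taken to minimize $E$ in $\Acal(K)$.
\end{theorem}

\subsection{Positive genus}
A minimizing sequence in $\Acal(K)$ satisfies \eqref{eq:PS}. By Claim \ref{cl:compact}, a subsequence converges to a monotone homotopy equivalence $f$ of degree one. By Claim \ref{cl:almost}, $f$ is balanced. By Claim \ref{cl:diffeo}, it is admissible and is a diffeomorphism on $\Sigma-K$. It is a minimizer by lower semicontinuity. This proves Theorem \ref{th:bal} for $g\geq1$.

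\subsection{Genus zero}
Now let $U=\Cb-K$ be a circular domain with $k\geq2$. We begin by describing how compactness can fail.

\begin{claim}\label{cl:dich}
Let $f_n\in\Acal(K)$ have bounded energy. Along a subsequence, one of the following holds.
\begin{enumerate}[\rm(1)]
\item $f_n$ converges, uniformly and weakly in $W^{1,2}$, to a monotone map of degree one.
\item $\diam f_n(K)\to0$. If \eqref{eq:PS} holds, then also $E(f_n)\to|\M|$.
\end{enumerate}
\end{claim}
\begin{proof}
Choose M\"obius maps $\gamma_n$ such that $h_n=f_n\circ\gamma_n$ sends $0,1,\infty$ to three fixed distinct points. By Claim \ref{cl:compact} we may assume that $h_n\to h$ uniformly, with $h$ monotone of degree one. If $\gamma_n$ has a convergent subsequence, then (1) holds.

Otherwise we may assume that $\gamma_n^{-1}$ converges to a constant $w_0$, locally uniformly off a point $z_0$. The images under $\gamma_n^{-1}$ of the discs not containing $z_0$ shrink to $w_0$. At most one disc contains $z_0$. Its images subconverge to a point, a closed round disc or $\Cb$, and this limit contains $w_0$. So $K_n=\gamma_n^{-1}(K)$ converges in the Hausdorff sense to a set $K_\infty\ni w_0$ of one of these three types, on which $h$ is constant. In particular, $\diam f_n(K)=\diam h_n(K_n)\to0$.

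Assume \eqref{eq:PS}. It also holds for $h_n\in\Acal(K_n)$, so $h$ is harmonic off $K_\infty$ by Claim \ref{cl:almost}. Since $h$ is not constant, Claim \ref{cl:end}(b) forces $K_\infty=\{w_0\}$. By (F1), $h$ is harmonic on $\Cb$. Its Hopf differential vanishes, so it is conformal and $E(h)=|\M|$. Moreover, $h_n\to h$ in $W^{1,2}_{\rm loc}(\Cb-\{w_0\})$.

It remains to show that no energy concentrates at $w_0$. Choose $j$ with $q=h(w_0)\in B_j$, and let $Q_\epsilon$ be the disc of radius $\epsilon$ about $w_0$ in a conformal chart. For small $\epsilon$ and large $n$, we have $K_n\subset Q_\epsilon$ and $h_n^{j-1}(\overline Q_{2\epsilon})\subset B_j$. Take a cutoff $\eta$ with $\eta=0$ on $Q_\epsilon$, $\eta=1$ off $Q_{2\epsilon}$ and $|\nabla\eta|\leq C/\epsilon$. Compare $h_n^j$ with $\Pi(q+\eta(h_n^j-q))$ by means of Claim \ref{cl:convex}. This gives
\[
E_{Q_{2\epsilon}}(h_n^j)\leq C\Big(E_{Q_{2\epsilon}-Q_\epsilon}(h_n^j)+\sup_{Q_{2\epsilon}}|h_n^j-q|^2\Big),
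\]
with $C$ independent of $n$ and $\epsilon$. By Claim \ref{cl:almost},
\[
\limsup_nE_{Q_{2\epsilon}}(h_n)\leq C\Big(E_{Q_{2\epsilon}}(h)+\sup_{Q_{2\epsilon}}|h-q|^2\Big).
\]
The right-hand side tends to $0$ with $\epsilon$. Hence $E(f_n)=E(h_n)\to|\M|$.
\end{proof}

We now construct a sequence satisfying \eqref{eq:PS} at a level above $|\M|$. Identify $\M$ conformally with $\Cb$, keeping its metric, and let $\alpha(w)=-1/\overline w$ be the antipodal map. Define
\[
\zeta:\Acal(K)\to\widehat\Sigma-\{x_1\},\qquad\zeta(f)=\widehat f^{-1}\big(\alpha(f(D_1))\big).
\]
This map is continuous, because inversion of homeomorphisms between compact metric spaces is continuous.

\begin{claim}\label{cl:gap}
There is $\delta>0$ such that $E(f)\geq|\M|+\delta$ whenever $\zeta(f)=x_2$.
\end{claim}
\begin{proof}
Let $\lambda>0$ be the infimum of $\int|\nabla u|^2$ over functions on $\Cb$ equal to $0$ on $D_1$ and to $1$ on $D_2$. Points have zero capacity. So there is a smooth function on $\M$ with values $0$ and $1$ at two antipodal points and with Dirichlet integral at most $\lambda/4$. Its compositions with rotations have the same Dirichlet integral, and their gradients are bounded by a constant $\Lambda$.

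If $\zeta(f)=x_2$, then $f(D_1)$ and $f(D_2)$ are antipodal. So one of these compositions, say $\psi$, has $\psi\circ f=0$ on $D_1$ and $\psi\circ f=1$ on $D_2$. By (F4),
\[
\lambda\leq\int(|\nabla\psi|^2\circ f)\big(2J_f+(|\nabla f|^2-2J_f)\big)\leq\frac\lambda2+2\Lambda^2\big(E(f)-|\M|\big).
\]
Take $\delta=\lambda/(4\Lambda^2)$.
\end{proof}

A \emph{sweepout} is a continuous map $F:\overline\D\to\Acal(K)$ with $\sup E\circ F<\infty$ such that
\begin{itemize}
\item $E\circ F<|\M|+\delta$ on $\partial\D$, and
\item the loop $\zeta\circ F|_{\partial\D}$ is not contractible in $\widehat\Sigma-\{x_1,x_2\}$.
\end{itemize}
The first condition ensures that this loop avoids $x_2$.

\begin{claim}\label{cl:sweep}
Sweepouts exist.
\end{claim}
\begin{proof}
After a M\"obius transformation, the unit circle lies in $U$ and separates $D_1$ from $D_2$. Let $\pi:\Cb\to\Cb$ be a collapsing map which is the identity on an annular neighbourhood $V$ of this circle. For $|a|<1$, put
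\[
\gamma_a(z)=\frac{z-a}{1-\overline az},\qquad f_a=\gamma_a\circ\pi\in\Acal(K).
\]
Let $a=\rho e$, with $|e|=1$ and $\rho\to1$. The following limits are uniform in $e$. On $\Cb-V$, the map $\gamma_a$ tends to the constant $-e$ in the $C^1$ topology. On $V$, the map $f_a$ is conformal and injective. Hence $E(f_a)\leq|\M|+o(1)$. Moreover $\alpha(f_a(D_1))\to e$. Since $\gamma_a^{-1}(w)=(w+a)/(1+\overline aw)$, it follows that $\zeta(f_a)\to e$. So $a\mapsto f_{\rho a}$, $a\in\overline\D$, is a sweepout for $\rho$ close to $1$.
\end{proof}

Let $c=\inf_F\sup_{\overline\D}E\circ F$, the infimum being over all sweepouts. For each sweepout, $\zeta\circ F$ takes the value $x_2$, since otherwise it would contract its boundary loop. By Claim \ref{cl:gap},
\[
c\geq|\M|+\delta.
\]

If $F$ is a sweepout, then so is $T\circ F$. Indeed, on $\partial\D$ the maps $T^\tau\circ F$ have energy below $|\M|+\delta$, so the loops $\zeta\circ T^\tau\circ F|_{\partial\D}$ form a homotopy in $\widehat\Sigma-\{x_1,x_2\}$.

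Choose sweepouts $F_n$ with $\sup E\circ F_n\leq c+1/n$. As $T\circ F_n$ is a sweepout, there is $f_n\in F_n(\overline\D)$ with
\[
c-1/n\leq E(Tf_n)\leq E(f_n)\leq c+1/n.
\]
So \eqref{eq:PS} holds and $E(f_n)\to c>|\M|$. This excludes alternative (2) of Claim \ref{cl:dich}. By Claims \ref{cl:almost} and \ref{cl:diffeo}, the limit in alternative (1) has the required properties. Theorem \ref{th:bal} is proved.

\subsection{Proof of Theorem II}
(a) Write $\Rcal=\Sigma-(K\cup Z)$, where $K$ is a system of $k$ discs and $Z$ is finite. If $g=0$, Koebe's theorem lets us assume that $\Sigma=\Cb$ and that the discs are round. If $g=k=0$, restrict a conformal diffeomorphism $\Cb\to\M$ to $\Rcal$. If $g\geq1$ or $k\geq2$, restrict the map of Theorem \ref{th:bal}.

If $(g,k)=(0,1)$, then $\Rcal$ is $\D$ minus a finite set. A diffeomorphism onto the complement of a finite subset of $\M$ takes ends to ends. So it extends continuously to $\overline\D$, with a constant value on $\partial\D$. By Claim \ref{cl:end}(b), it cannot be harmonic.

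(b) We may assume that $\Rcal$ is open. It embeds conformally in a compact Riemann surface $\Sigma$ of the same genus \cite{Bo}. Put $K=\Sigma-\Rcal$. Exhaust $\Rcal$ by smoothly bounded domains $\Rcal_1\Subset\Rcal_2\Subset\cdots$ of genus $g$. Since $\Sigma$ also has genus $g$, each $K_n=\Sigma-\Rcal_n$ is a disc system. Let $f_n\in\Acal(K_n)$ be the minimizer given by Theorem \ref{th:bal}.

The energies $E(f_n)$ are bounded. To see this, take disjoint smooth charts of radius $3$ in which the discs of $K_1$ are unit discs. For $0<\epsilon<1$, let $S_\epsilon$ be the homeomorphism of $\Sigma$ which is $x\mapsto\epsilon x$ on these unit discs, is the identity outside the discs of radius $2$, and is affine along the radii in between. The maps $S_\epsilon$ are uniformly Lipschitz. For $n\geq2$, let $\pi_n$ be a collapsing map for $K_n$ which is the identity off $K_1$. Fix an orientation preserving diffeomorphism $\Psi:\Sigma\to\M$. Then $\Psi\circ S_\epsilon\circ\pi_n\in\Acal(K_n)$ has energy at most $C+C_n\epsilon^2$, with $C$ independent of $n$ and $\epsilon$. Letting $\epsilon\to0$ gives $E(f_n)\leq C$.

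By Claim \ref{cl:compact}, a subsequence converges to a monotone homotopy equivalence $f$ of degree one. It is harmonic on $\Rcal$ by Claim \ref{cl:strong}. Since $K\subset K_n$, it is constant on each component of $K$, and $\nabla f=0$ a.e.\ on $K$ by weak convergence. Claim \ref{cl:diffeo} finishes the proof, with $P=f(K)$.\qed

\section{Position of the punctures. Proof of Theorem I}\label{sec:I}

In this section $\M$ is a sphere. Items (i) and (ii) of Theorem I are contained in Theorem II(a); the number of punctures is the number $m$ of ends of $U$. Item (iii) follows from the next two propositions.

\begin{proposition}\label{pr:no}
Let $\M$ have positive curvature and let $U$ be a circular domain with at least two boundary circles. For each $d>0$ there is $\epsilon>0$ with this property: if $P\subset\M$ is finite, $\diam P\geq d$, and there is a harmonic diffeomorphism $U\to\M-P$, then distinct points of $P$ are at distance at least $\epsilon$.
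\end{proposition}
\begin{proof}
Let $f:U\to\M-P$ be a harmonic diffeomorphism, and orient $\M$ so that $J_f>0$. By Claim \ref{cl:end}(a) and (F1), $f$ is smooth on $\overline U$ and extends to an element of $\Acal(K)$, where $K=\Cb-U$. We first bound $E(f)$ in terms of $U$ and $\M$ only.

Let $\phi\,dz^2$ be the Hopf differential of $f$. It is not identically zero, since $f$ is constant on the boundary circles. In a conformal parameter,
\[
\tfrac12|\nabla f|^2=|\partial f|^2+|\overline\partial f|^2,\quad J_f=|\partial f|^2-|\overline\partial f|^2,\quad|\phi|=|\partial f||\overline\partial f|.
\]
Hence $E(f)\leq|\M|+2\int_U|\phi|$. Let $\kappa_\M\geq\kappa>0$ be the curvature of $\M$. Off the zeros of $\phi$, the function $\omega=\log(|\partial f|/|\overline\partial f|)$ is positive, and the Bochner formula \cite[Chapter 1]{SY} gives
\[
-\Delta\omega=2(\kappa_\M\circ f)J_f=4(\kappa_\M\circ f)|\phi|\sinh\omega\geq4\kappa|\phi|\,\omega.
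\]
Multiplying by $\eta^2/\omega$ and integrating by parts, we get
\[
4\kappa\int|\phi|\eta^2\leq\int|\nabla\eta|^2
\]
for test functions $\eta$ supported off the zeros of $\phi$. These zeros are isolated, so the inequality holds for all $\eta\in C_c^\infty(U)$. As $\phi$ is holomorphic, it is bounded on compact subsets of $U$, independently of $f$.

Parametrize a collar of a boundary circle conformally by $[0,\ell]\times\Sp^1$, the circle being $x=0$. There $f_y=0$, so $\phi=\frac14|f_x|^2\geq0$. By Cauchy's theorem,
\[
\int|\phi(0,y)|\,dy=\int\phi(\ell,y)\,dy\leq\int|\phi(\ell,y)|\,dy.
\]
The function $x\mapsto\int|\phi(x,y)|\,dy$ is convex, so it is bounded by its value at $\ell$. This bounds $\int_U|\phi|$, and hence $E(f)$.

If the proposition failed, there would be such maps $f_n$ with $\diam f_n(K)\geq d$ and $\dist(f_n(D_i),f_n(D_j))\to0$ for some $i\neq j$. We may assume that they all induce the same orientation. Alternative (2) of Claim \ref{cl:dich} is excluded. So a subsequence converges to a monotone map of degree one, which is harmonic on $U$ by Claim \ref{cl:strong}. It takes the same value on $D_i$ and $D_j$, contradicting Claim \ref{cl:diffeo}.
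\end{proof}

Take $d=\frac12\diam\M$. If $m\geq3$, the configurations of diameter greater than $d$ having two points at distance less than $\epsilon$ form a non-empty open set. This proves the second half of Item (iii). For the first half (compare \cite{Ka}) we use the maximal graphs of \cite{AS1}.

\begin{proposition}
For any distinct $p_1,p_2\in\M$ and any $L\in(0,\infty)$, there is a harmonic diffeomorphism $(0,L)\times\Sp^1\to\M^*=\M-\{p_1,p_2\}$.
\end{proposition}
\begin{proof}
Let $0<t<d=\dist(p_1,p_2)$. By \cite[Theorem II]{AS1} there is a Lipschitz function $u_t$ on $\M$, smooth on $\M^*$, with $u_t(p_1)=0$ and $u_t(p_2)=t$, such that on $\M^*$
\[
|\nabla u_t|<1,\quad\operatorname{div}V_t=0,\quad\text{where }V_t=\nabla u_t/w_t,\ \ w_t=\sqrt{1-|\nabla u_t|^2}.
\]
For the metric $\langle\cdot,\cdot\rangle_\M-du_t^2$ on $\M^*$, both $u_t$ and the inclusion into $\M$ are harmonic \cite[Section 2]{AS1}. Neither end is conformally a punctured disc, since $u_t$ would extend across the puncture with an extremum there. So this surface is conformally $(0,L(t))\times\Sp^1$, with $u_t=tx/L(t)$. We show that $L(t)$ takes every positive value.

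Put $\Phi(t)=2\pi t/L(t)$. The Dirichlet integral of $u_t$ in the new metric is $\int_\M|\nabla u_t|^2/w_t=t\Phi(t)$. Since
\begin{equation}\label{eq:w}
1/w_t\leq1+|\nabla u_t|^2/w_t,
\end{equation}
the field $V_t$ is integrable. Cutting off near $p_1$ and $p_2$ shows that $\int V_t\cdot\nabla\psi=0$ for Lipschitz $\psi$ vanishing at both points. Hence, for all Lipschitz $\psi$,
\begin{equation}\label{eq:Phi}
\int_\M V_t\cdot\nabla\psi=\Phi(t)\big(\psi(p_2)-\psi(p_1)\big).
\end{equation}

\emph{Continuity.} By \eqref{eq:Phi},
\[
\int_\M(V_s-V_t)\cdot(\nabla u_s-\nabla u_t)=(s-t)\big(\Phi(s)-\Phi(t)\big).
\]
Here $\nabla u_t=V_t/\sqrt{1+|V_t|^2}$, and $V\mapsto V/\sqrt{1+|V|^2}$ is the gradient of a strictly convex function. So the integrand is non-negative, $\Phi$ is non-decreasing, and the right-hand side tends to $0$ as $s\to t$. Fix $t$, a compact subset of $\M^*$ and $\epsilon>0$. Strict convexity gives $c>0$ such that, on this subset, the integrand is at least $c|V_s-V_t|$ wherever $|V_s-V_t|\geq\epsilon$. Thus $V_s\to V_t$ in $L^1_{\rm loc}(\M^*)$. Taking $\psi$ locally constant near $p_1$ and $p_2$ in \eqref{eq:Phi}, we see that $\Phi$ and $L$ are continuous.

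\emph{The limit $t\to0$.} Let $\psi$ be smooth with $\psi(p_2)-\psi(p_1)=1$. By \eqref{eq:Phi}, the Cauchy--Schwarz inequality and \eqref{eq:w},
\[
\frac{2\pi}{L(t)}=\frac{\Phi(t)}t\leq\int\frac{|\nabla\psi|^2}{w_t}\leq\int|\nabla\psi|^2+t\Phi(t)\max|\nabla\psi|^2.
\]
Now $t\Phi(t)\to0$, and $\int|\nabla\psi|^2$ can be made arbitrarily small. So $L(t)\to\infty$.

\emph{The limit $t\to d$.} Let $\sigma_y$, $|y|<y_0$, be a normal variation with fixed ends of a minimizing geodesic from $p_1$ to $p_2$, whose middle thirds foliate a thin rectangle. The length of $\sigma_y$ is at most $d+Cy^2$, and $\int_{\sigma_y}|\nabla u_t|\geq t$. Therefore
\[
\int_{\sigma_y}w_t^2\leq2\int_{\sigma_y}(1-|\nabla u_t|)\leq2(d-t+Cy^2).
\]
Apply H\"older's inequality $(\int1)^3\leq(\int w_t^2)(\int1/w_t)^2$ on the middle thirds and integrate in $y$. With \eqref{eq:w} this gives, for some $c>0$ independent of $t$,
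\[
|\M|+t\Phi(t)\geq\int_\M\frac1{w_t}\geq c\int_{-y_0}^{y_0}\frac{dy}{\sqrt{d-t+Cy^2}}.
\]
The last integral diverges as $t\to d$. So $L(t)\to0$.
\end{proof}

Theorem I is now proved.

\section{Circular domains and surfaces of constant Gauss curvature}\label{sec:K}

The second fundamental form of a surface of Gauss curvature $1$ in $\R^3$ defines its \emph{extrinsic conformal structure}. Alarc\'on and Souam \cite[Theorem 1.1]{AS2} studied the surfaces for which this structure is that of a circular domain and the Gauss map is a diffeomorphism onto a finitely punctured sphere. They showed that each of them, together with finitely many planar discs, bounds a $C^1$ convex body. The balancing condition \eqref{eq:flux} lets us determine which domains arise.

\begin{corollary}
Every circular domain $U$ with $m\geq2$ boundary circles is the extrinsic conformal structure of a surface of Gauss curvature $1$ in $\R^3$ whose Gauss map is a diffeomorphism onto $\Sp^2$ minus $m$ points.
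\end{corollary}
\begin{proof}
Let $f$ be given by Theorem \ref{th:bal} for $\M=\Sp^2\subset\R^3$. The $\R^3$-valued form $f\times f_y\,dx-f\times f_x\,dy$ is closed on $U$, because $f$ is harmonic. Its period along $\partial D_i$ is $\pm f(D_i)\times\int_{\partial D_i}\partial_\nu f\,ds$, which vanishes by \eqref{eq:flux}. So it is the differential of a map $X:U\to\R^3$. Since $f$ is a harmonic local diffeomorphism, $X$ is an immersion of Gauss curvature $1$ with unit normal $f$, whose second fundamental form induces the conformal structure of $U$ \cite{GM}.
\end{proof}

\end{document}
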